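\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\eps{\varepsilon}

\title{\textbf{The optimal stability time for generic perturbations of linear integrable Hamiltonian systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real-analytic perturbations of a non-resonant linear integrable Hamiltonian with $n\geq3$ degrees of freedom. Bounemoura showed that for a generic perturbation the actions are stable during a doubly exponentially long time, and asked whether they are eventually unstable. Our first result is a longer stability time, which involves the order of the first resonance and the third successive minimum of a norm attached to the frequency. For $n=3$, it gives exponential stability with any exponent below $1/2$, without any Diophantine condition. Our second result is that the new time is optimal, for every non-resonant frequency and every small size $\eps$ of the perturbation. Our third result is that a Baire generic perturbation, independent of $\eps$, has unstable solutions for all $\eps$ in a sequence of intervals which accumulate at zero and have arbitrarily large logarithmic length. No convexity is assumed. We do not decide whether generic instability holds for every small $\eps$, but we show that it cannot hold with any prescribed bound on the time.
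\end{abstract}

\section{Introduction}

Fix an integer $n\geq3$, a bounded convex open set $B\subset\R^n$ and a non-resonant vector $\alpha\in\R^n$, so that $k\cdot\alpha\neq0$ for all $k\in\Z^n\setminus\{0\}$. With $\T^n=\R^n/\Z^n$, we look at the Hamiltonian
\begin{equation}\label{H}\tag{$H$}
H(\theta,I)=\alpha\cdot I+\eps f_\eps(\theta,I),\quad(\theta,I)\in\T^n\times B,
\end{equation}
where $f_\eps$ is real-analytic and has a limit $f$ as $\eps\to0$. The actions $I(t)$ are constant for $\eps=0$. We ask whether, for small $\eps>0$, they can change by an amount independent of $\eps$, and how long this takes.

For a non-linear integrable part, Arnold \cite{Arn64} gave the first example of such a drift, and Nekhoroshev \cite{Nek77} showed that it is exponentially slow under a generic condition called steepness. Analytic examples with nearly optimal speed were found by Bessi \cite{Bes96}, Lochak and Marco \cite{LM05} and Zhang \cite{Zha11}. A recent preprint of Gulkanov \cite{Gul26} obtains drift, without time estimates, for generic analytic perturbations of a generic integrable part. Its hypotheses exclude linear integrable parts.

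In the linear case, the known estimates are expressed with the quantity
\[
\Delta_1=\min_{k\in\Z^n\setminus\{0\}}\|k\|_\eps,\quad\text{where}\quad\|k\|_\eps:=\max\{|k|,\eps^{-1}|k\cdot\alpha|\}.
\]
Up to constant factors, this is the function $\Delta_\alpha(\eps^{-1})$ of \cite{Bou16}. For an arbitrary perturbation, the stability time is exponential in $\Delta_1$ (see \cite{Bou12}). Bounemoura \cite[Theorem 3]{Bou16} proved that if $f$ belongs to an open and dense set, then on some ball of initial actions
\begin{equation}\label{old}
|I(t)-I(0)|\leq C\Delta_1^{-1},\quad|t|\leq\eps^{-1}\exp\left(e^{c\Delta_1}\right).
\end{equation}
He also asked (\cite[Question 1]{Bou16}) whether a generic perturbation has unstable solutions at all.

Similar problems arise near an invariant torus or an elliptic equilibrium. There, doubly exponential stability for Diophantine frequencies was proved in \cite{MG95,BFN15,BFN16}, and Fayad and Sauzin \cite{FS20} built Gevrey examples with doubly exponential escape times. Douady \cite{Dou88} proved density of instability in the smooth category. Fayad, Paradela, Saprykina and Seara \cite{FPSS26} approximate non-degenerate analytic integrable systems by unstable ones when $n\geq5$.

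Our aim is to determine the true stability time for~\eqref{H}. Let $K$ be the lowest order of a resonance of the averaged system in the region under study, and let $\Delta_3$ be the third successive minimum of $\Z^n$ for the norm $\|\cdot\|_\eps$. Theorem~\ref{thm1} replaces the time in~\eqref{old} by
\[
\eps^{-1}\exp\left(e^{cK}+c\Delta_3\right).
\]
One always has $K\geq c\Delta_1$, and either term can be much larger than $e^{C\Delta_1}$. Theorem~\ref{thm2} gives, for generic $f$, any $\delta>0$ and every small $\eps$, perturbations $f_\eps\to f$ with a drift of order one within the time
\[
\eps^{-1}\exp\left(e^{CK}+\Delta_3^{1+\delta}\right).
\]
Theorem~\ref{thm3} concerns Bounemoura's question. For a residual set of $f$, the Hamiltonian $\alpha\cdot I+\eps f$ has unstable solutions for a set of $\eps$ of upper density one at zero. This falls short of instability for every small $\eps$, which we leave open.

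The term $\Delta_3$ has a simple origin. Up to a remainder $e^{-c\Delta_3}$ the system has only two degrees of freedom, and then energy conservation confines the actions, as in Arnold's theorem \cite{Arn63}. For instability we proceed in the two steps of \cite{Dou88}: we make the system integrable, and then we perturb it. The second perturbation vanishes on a family of hyperbolic tori, as in \cite{Arn64}. The orbits come from a topological argument related to the method of windows (see \cite{LM05,GL06}). To treat an interval of values of $\eps$ with a single perturbation, we assign a different energy level to each $\eps$. This is akin to the use of extra actions as parameters in \cite{Fay23,FPSS26}, but it needs no extra degree of freedom.

\section{Main results}

We write $|\cdot|$ for the Euclidean norm and $B(I,\xi)$ for open Euclidean balls. The orthogonal projections on a subspace $\Lambda\subset\R^n$ and on its complement are $\Pi_\Lambda$ and $\Pi_\Lambda^\perp$. The letters $c,C$ stand for positive constants independent of $\eps$, which may change from line to line.

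For $D\subset\R^n$, let $V_{\sigma,\varrho}D$ be the set of complex $(\theta,I)$ such that $\max_i|\mathrm{Im}\,\theta_i|<\sigma$ and $\max_i|I_i-I'_i|<\varrho$ for some $I'\in D$. Fix $s,r>0$. Let $\A$ be the Banach space of real-analytic functions which are holomorphic on $V_{s,r}B$ and continuous on its closure, with the supremum norm $\|\cdot\|$. A \emph{polynomial} means a trigonometric polynomial in the angles whose coefficients are polynomials in the actions. Polynomials are dense in $\A$: use Fej\'er sums in $\theta$, then a dilation and the Oka--Weil theorem on the convex domain of $I$.

Let $\bar f$ be the average of $f$ over $\T^n$. Put $m=[n^2/2+2]$, and let $T_2^mh(I)$ be the sum of the terms of degrees $2$ to $m$ in the Taylor expansion of $h$ at $I$. Stably steep polynomials are defined in \cite{BFN15} and \cite[Definition 1]{Bou16}. We only use the following property of such a polynomial $P_0$, which the reader may take as the definition. There are $\varpi,c,\xi_0>0$ such that, for every $P$ with terms of degrees $2$ to $m$ and $|P-P_0|<\varpi$, every subspace $\Lambda$ with $1\leq\dim\Lambda\leq n-1$ and every $0<\xi\leq\xi_0$, each path in $\Lambda$ from $0$ to the sphere of radius $\xi$ contains a point $x$ with
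\[
|x|\leq\xi,\quad|\Pi_\Lambda\nabla P(x)|\geq c\xi^{m-1}.
\]
Stably steep polynomials form an open and dense set (\cite{BFN15}). Our condition is:

\bigskip
$(G)$ At some point $I_*\in B$, the polynomial $P_0=T_2^m\bar f(I_*)$ is stably steep and the matrix $\nabla^2\bar f(I_*)$ is invertible.
\bigskip

This condition is open and dense in $\A$, even if $I_*$ is required to lie in a given ball. It combines $(G2)$ and $(G3)$ of \cite{Bou16}, and any larger $m$ would do as well. We decrease $\varpi$ so that all the polynomials $P$ above have uniformly invertible Hessians at $0$. A \emph{small ball} is an open ball centred at $I_*$, relatively compact in $B$, on which $|T_2^m\bar f-P_0|<\varpi/2$.

Let $\Delta_1\leq\dots\leq\Delta_n$ be the successive minima of $\Z^n$ for $\|\cdot\|_\eps$: $\Delta_j$ is the least radius of a closed ball of this norm, centred at zero, which contains $j$ independent integer vectors. We call $k\in\Z^n\setminus\{0\}$ \emph{resonant in $D$} if $k\cdot(\alpha+\eps\nabla\bar f)$ vanishes somewhere in $D$, and we set
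\[
K(\eps,D):=\min\{|k|\;:\;k\text{ is resonant in }D\}.
\]
For a small ball, Lemma~\ref{arith} shows that $K$ is comparable to $\Delta_1$ if a vector realizing $\Delta_1$ is resonant, and to $\Delta_2$ otherwise.

\subsection{The stability time}

\begin{theorem}\label{thm1}
Let $f\in\A$ satisfy $(G)$, let $D\Subset D'$ be small balls, and put $K=K(\eps,D')$. Let $(f_\eps)$ be a bounded family in $\A$ such that $\bar f_\eps\to\bar f$ uniformly on $B$. There are $c,C>0$ such that, for all small $\eps>0$, every solution of~\eqref{H} with $I(0)\in D$ satisfies
\[
|I(t)-I(0)|\leq C\Delta_1^{-1},\quad|t|\leq\eps^{-1}\exp\left(e^{cK}+c\Delta_3\right).
\]
If $\alpha$ is Diophantine, then $C\Delta_1^{-1}$ can be replaced by $C\eps$.
\end{theorem}

To state the converse, let $T(f,\eps,D,\rho)\in[0,\infty]$ be the infimum of the times $t>0$ for which $\alpha\cdot I+\eps f$ has a solution with $I([0,t])\subset D$ and $|I(t)-I(0)|>\rho$. For open $D$, it is an upper semicontinuous function of $(f,\eps)$.

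\begin{theorem}\label{thm2}
Let $f\in\A$ satisfy $(G)$, let $D\Subset D'$ be small balls, and put $K=K(\eps,D)$. For every $\delta>0$ there are $\rho,C>0$ and a family $f_\eps\to f$ in $\A$ such that, for all small $\eps>0$,
\begin{equation}\label{upper}
T(f_\eps,\eps,D',\rho)\leq\eps^{-1}\exp\left(e^{CK}+\Delta_3^{1+\delta}\right).
\end{equation}
\end{theorem}

The two theorems differ only by the constants, the exponent $\delta$, and an arbitrarily small change in the radius of the ball on which $K$ is computed.

\subsection{Generic instability}

No condition on the limit $f$ alone can force instability. Indeed, every $f\in\A$ is the limit of a family $f_\eps$ for which~\eqref{H} is integrable (see the remark after Lemma~\ref{conj}). We therefore turn to perturbations independent of $\eps$.

\begin{theorem}\label{thm3}
Let $\varphi$ be any function with $0<\varphi(\eps)\leq\eps$. There is a residual set of $f\in\A$ with the following property. For every open ball $D\subset B$ there are $\rho,C>0$ such that $T(\eps):=T(f,\eps,D,\rho)$ satisfies:
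\begin{enumerate}
\item[(i)] for some sequence $\eps_j\to0$, one has $T(\eps)<\infty$ for all $\eps\in\bigcup_j[\varphi(\eps_j),\eps_j]$;
\item[(ii)] $T(\eps)\leq\eps^{-1}\exp\left(e^{C\Delta_1}+\Delta_3^2\right)$ along some sequence $\eps\to0$;
\item[(iii)] $T(\eps)\geq1/\varphi(\eps)$ along some sequence $\eps\to0$.
\end{enumerate}
\end{theorem}

With $\varphi(\eps)=e^{-1/\eps}$, part (i) says that the unstable values of $\eps$ have upper density one at zero, on both the linear and the logarithmic scale. Part (iii) shows that no bound such as (ii) can hold for all small $\eps$ and a residual set of $f$.

\subsection{Applications}

Suppose first that $\alpha$ is Diophantine. Then $\Delta_1\geq\eps^{-c}$ for small $\eps$, and $\Delta_3\leq C\eps^{-1}$. Theorems~\ref{thm1} and~\ref{thm3} give, for a residual set of $f$, a small ball $D$ and a suitable $\rho$,
\[
0<\liminf_{\eps\to0}\frac{\log\log T(\eps)}{\Delta_1}<\infty.
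\]
So the double exponential in~\eqref{old} is attained by a generic analytic perturbation. For general frequencies the picture is different, and it depends on the dimension.

\begin{corollary}\label{cor}
Let $f\in\A$ satisfy $(G)$, let $D\Subset D'$ be small balls, and let $\psi(\eps)\to\infty$ as $\eps\to0$.
\begin{enumerate}
\item[(a)] If $n=3$, then for every non-resonant $\alpha$ the stability time in Theorem~\ref{thm1} is at least $\exp\left(c(\eps|\log\eps|)^{-1/2}\right)$.
\end{enumerate}
Moreover, for a residual set of $\alpha\in\R^n$, each of the following holds along some sequence $\eps\to0$.
\begin{enumerate}
\item[(b)] If $n=3$, the time in~\eqref{upper} is at most $\exp(\eps^{-1/2-\delta})$.
\item[(c)] If $n\geq4$, the time in~\eqref{upper} is at most $\eps^{-1}\psi(\eps)$.
\item[(d)] For any $n\geq3$, one has $\Delta_1\leq\psi(\eps)$ while $K(\eps,D')\geq\eps^{-1/n}$.
\end{enumerate}
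\end{corollary}

Thus $1/2$ is the critical Nekhoroshev exponent valid for all non-resonant frequencies when $n=3$, and there is no positive such exponent when $n\geq4$. In case (d), Theorem~\ref{thm1} gives a time $\exp\exp(c\eps^{-1/n})$, whereas the time in~\eqref{old} can be barely larger than $\eps^{-1}$.

\section{Preliminaries and normal forms}

\subsection{Arithmetic and steepness}

Independent integer vectors $l_1,\dots,l_d$ have Gram determinant at least one. If their norms are at most $Q$, the dual basis of their span $\Lambda$ therefore has norms at most $Q^{d-1}$. In particular,
\begin{equation}\label{dual}
|\Pi_\Lambda x|\leq dQ^{d-1}\max_i|l_i\cdot x|,\quad x\in\R^n.
\end{equation}
We denote by $k_1,\dots,k_n$ independent integer vectors with $\|k_j\|_\eps=\Delta_j$.

\begin{lemma}\label{arith}
As $\eps\to0$, one has $\Delta_1\to\infty$ and $c\leq\eps\Delta_1\cdots\Delta_n\leq C$. There are arbitrarily small $\eps$ with $\Delta_1=\Delta_2$. If $D$ is a small ball, then every $k$ resonant in $D$ satisfies $\|k\|_\eps\leq C|k|$, and
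\[
c\Delta_1\leq K(\eps,D)\leq C\Delta_2.
\]
If $k_1$ is not resonant in $D$, then $K(\eps,D)\geq c\Delta_2$.
\end{lemma}

\begin{proof}
The first two assertions follow from non-resonance and Minkowski's second theorem. Suppose $\Delta_1<\Delta_2$ for all small $\eps$. Then the pair $\pm k_1$ is locally constant in $\eps$, hence constant. This gives $\Delta_1\geq c/\eps$, which contradicts $\Delta_1^n\leq C/\eps$.

A resonant $k$ satisfies $|k\cdot\alpha|\leq\eps|k|\sup_B|\nabla\bar f|$. This gives $\|k\|_\eps\leq C|k|$ and both lower bounds on $K$.

For the upper bound, let $\omega=\eps^{-1}\alpha+\nabla\bar f(I_*)$. The set $\nabla\bar f(D)$ contains a ball $B(\nabla\bar f(I_*),\gamma)$, so $k$ is resonant whenever $|k\cdot\omega|<\gamma|k|$. Take a unit vector $u\perp\omega$ in the span of $k_1,k_2$, and round the coordinates of $Ru$ in this basis to integers. The resulting vector $k$ satisfies $|k-Ru|\leq2\Delta_2$ and $|k\cdot\omega|\leq C\Delta_2$. It is resonant when $R$ is a large constant multiple of $\Delta_2$.
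\end{proof}

Call a function $h(I)$ \emph{admissible} on a ball if $|T_2^mh-P_0|<\varpi$ there and its derivatives of order $m+1$ are bounded by a fixed constant. The linear part of $h$ is unrestricted, and $\bar f$ is admissible on small balls. For all sufficiently small $\xi$, the following holds.

\bigskip
$(S)$ Let $h$ be admissible near $\bar B(I,\xi)$ and let $\Lambda\neq\{0\}$ be a subspace. Every path in $I+\Lambda$ which starts at $I$ and leaves $B(I,\xi)$ contains a point $I'\in\bar B(I,\xi)$ with
\[
|\Pi_\Lambda(\nabla h(I')-\nabla h(I))|\geq\xi^m.
\]
In particular, $|\Pi_\Lambda\nabla h|\geq\xi^m/2$ at $I$ or at $I'$.
\bigskip

Indeed, $\nabla h(I+x)-\nabla h(I)=\nabla P(x)+O(|x|^m)$ with $P=T_2^mh(I)$. One concludes by stable steepness if $\Lambda\neq\R^n$, and by invertibility of the Hessian if $\Lambda=\R^n$.

\subsection{Two normal forms}

In both statements below, $D$ is a ball or a point and $\Lambda$ is a subspace spanned by integer vectors. The functions $h(I)$ and $g(\theta,I)$ are real-analytic on $V_{\sigma,\varrho}D$, with $|g|\leq\nu$ there. Neither statement needs an upper bound on $\nabla h$. Our sign convention is that $\{F,\chi\}$ is the derivative of $F$ along the flow of $\chi$.

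The first statement is P\"oschel's Normal Form Lemma \cite{Pos93}, written with supremum norms.

\begin{proposition}\label{nf1}
Assume that $|\nabla^2h|\leq M$ on $V_{\sigma,\varrho}D$, and that $|k\cdot\nabla h|\geq\gamma$ on $D$ for all $k\in\Z^n\setminus\Lambda$ with $|k|\leq Q$. There are $c,C>0$, depending only on $n,\sigma,M$, with the following property. If
\[
Q\geq C,\quad\varrho\leq c\gamma/Q,\quad\nu\leq c\gamma\varrho/Q,
\]
then there is a real-analytic symplectic embedding $\Psi:V_{c,c\varrho}D\to V_{\sigma,\varrho}D$, moving the actions by at most $C\nu Q/\gamma$, such that
\[
(h+g)\circ\Psi=h+g_\Lambda+R,\quad|g_\Lambda|\leq C\nu,\quad|R|\leq C\nu e^{-cQ},
\]
and all the harmonics of $g_\Lambda$ lie in $\Lambda$.
\end{proposition}

The second is a variant of the quadratic scheme of Kolmogorov and Arnold. What matters is that its smallness condition does not involve $Q$.

\begin{proposition}\label{nf2}
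There is $a=a(n)$ with the following property. Let $0<\sigma,\varrho,\gamma\leq1$ and $\kappa=\gamma\varrho\sigma/2$. Assume that $\nu\leq\kappa^a$, that the harmonics of $g$ lie in $\Lambda$, and that on $V_{\sigma,\varrho}D$
\begin{equation}\label{nonres}
|k\cdot\nabla h|\geq\gamma|k|,\quad k\in\Z^n\cap\Lambda,\quad0<|k|<Q.
\end{equation}
Then there is a real-analytic symplectic embedding $\Phi:V_{\sigma/4,\varrho/4}D\to V_{\sigma,\varrho}D$, preserving $\Pi_\Lambda^\perp I$, such that $(h+g)\circ\Phi=h'(I)+g'(\theta,I)$ with
\[
|\Phi-\mathrm{Id}|\leq\nu\kappa^{-a},\quad|h'-h|\leq2\nu,\quad|g'|\leq e^{-\sigma Q/2}.
\]
The harmonics of $g'$ lie in $\Lambda$.
\end{proposition}

\begin{proof}
Put $t_j=(1+2^{-j})/2$, $V_j=V_{t_j\sigma,t_j\varrho}D$, $h_0=h$ and $g_0=g$. Suppose that $|g_j|\leq\nu_j$ on $V_j$ and that $h_j$ satisfies~\eqref{nonres} there with $\gamma/2$. Split $g_j=\bar g_j+g_j^-+g_j^+$ according to $k=0$, $0<|k|<Q$ and $|k|\geq Q$. Solve $\{h_j,\chi_j\}=-g_j^-$ in Fourier series, let $\Phi_j^t$ be the flow of $\chi_j$, and put $\Phi_j=\Phi_j^1$. Then $(h_j+\bar g_j+g_j^-)\circ\Phi_j=h_{j+1}+g_{j+1}$, where
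\begin{equation}\label{step}
h_{j+1}=h_j+\bar g_j,\quad g_{j+1}=\int_0^1\{\bar g_j+tg_j^-,\chi_j\}\circ\Phi_j^t\,dt.
\end{equation}
Fourier and Cauchy estimates give $a_1=a_1(n)\geq1$ such that, if $(2^j/\kappa)^{2a_1}\nu_j\leq1$, then $\Phi_j$ maps $V_{j+1}$ into $V_j$ and, on $V_{j+1}$,
\[
|\Phi_j-\mathrm{Id}|_{C^1}+|\nabla\bar g_j|\leq(2^j/\kappa)^{a_1}\nu_j,\quad|g_{j+1}|\leq(2^j/\kappa)^{a_1}\nu_j^2.
\]
For $a$ large we can thus take $\nu_j=8^{-a_1j}\nu$ for all $j$. The first bounds have sum at most $2\nu\kappa^{-a_1}\leq\kappa/12$. So the non-resonance assumption persists, and for every $i$ the composition $\Phi_i\circ\Phi_{i+1}\circ\cdots$ converges to an embedding $\Phi^{(i)}$ of $V_{\sigma/4,\varrho/4}D$ into $V_{\sigma/3,\varrho/3}D$. We obtain
\[
\Phi=\Phi^{(0)},\quad h'=\lim h_j,\quad g'=\sum_ig_i^+\circ\Phi^{(i)}.
\]
Each $g_i$ is bounded by $\nu_i$ on $V_{\sigma/2,\varrho/2}D$. Hence $|g_i^+|\leq C\sigma^{-n}\nu_ie^{-\sigma Q/2}$ on $V_{\sigma/3,\varrho/3}D$, which gives the bound on $g'$. All the functions involved are invariant under translations of $\theta$ along $\Lambda^\perp$, which gives the assertions about $\Lambda$.
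\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We first reduce the perturbation to the size $e^{-cK}$. A Nekhoroshev estimate then gives the term $e^{cK}$. The term $\Delta_3$ rests on the next lemma: in a plane, a path on which the energy is almost constant must meet a non-resonant point. Put $\lambda=(m+1)^2$.

\begin{lemma}\label{plane}
Let $\xi$ be small, $h$ admissible on $B(I_0,3\xi)$, and $\dim\Lambda=2$. Consider a path in $(I_0+\Lambda)\cap\bar B(I_0,\xi)$ which starts at $I_0$ and leaves $B(I_0,\xi/2)$, and along which $h$ varies by at most $\xi^{3\lambda}$. Then at some point of the path,
\[
|k\cdot\nabla h|\geq\xi^\lambda|k|\quad\text{for all }k\in\Z^n\cap\Lambda\text{ with }0<|k|\leq1/\xi.
\]
\end{lemma}

\begin{proof}
We replace $h$ by its restriction to $I_0+\Lambda$. By $(S)$, the path has a point $I_1$ with $w:=|\nabla h(I_1)|\geq c\xi^m$. Put $\xi'=\xi^{m+1}$, and take a subpath $\Gamma\subset\bar B(I_1,\xi')$ joining $I_1$ to the boundary of this ball. On $B(I_1,2\xi')$ we have $\nabla h=\nabla h(I_1)+O(\xi w)$.

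If the conclusion fails, $\Gamma$ is covered by the finitely many closed sets
\[
Z_k=\{|k\cdot\nabla h|\leq\xi^\lambda|k|\}.
\]
For non-parallel $k,k'$, the sine of their angle is at least $\xi^2$. So $|\nabla h|\leq2\xi^{\lambda-2}<w/2$ on $Z_k\cap Z_{k'}$, and this intersection misses $\Gamma$. By connectedness, $\Gamma$ lies in a single $Z_k$.

Take orthonormal coordinates $(x,y)$ centred at $I_1$, with $x$ along $k$. On the square $|x|,|y|\leq\xi'$ we have $|\partial_yh|\geq w/2$ and $|\partial_xh|\leq w/8$. The level curve of $h$ through $I_1$ is therefore a graph $y=Y(x)$ with $|Y'|\leq1/4$. The path $\Gamma$ lies within vertical distance $2\xi^{3\lambda}/w\leq\xi^\lambda$ of this graph. Hence its projection on the $x$-axis contains an interval of length $\xi'/2$ with endpoint $0$. On that interval we find successively
\[
|\partial_xh(x,Y(x))|\leq C\xi^\lambda,\quad|Y'(x)|\leq C\xi^\lambda/w,\quad|Y(x)|\leq\xi^\lambda,\quad|\partial_xh(x,0)|\leq C\xi^\lambda.
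\]
Since $\lambda>m(m+1)$, the last bound contradicts $(S)$ on the line $y=0$.
\end{proof}

An \emph{exit of size $\xi$ from $I$} is a piece of orbit, followed forward or backward in time, whose action goes from $I$ to $\partial B(I,\xi)$ inside $\bar B(I,\xi)$. Each point of an exit of size $\xi$ is the origin of an exit of any size $\xi'\leq\xi/2$ contained in it.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We work with $\eps^{-1}H$, which accounts for the factor $\eps^{-1}$ in the time. Put $\mu=\eps$ if $\alpha$ is Diophantine and $\mu=\Delta_1^{-1}$ otherwise. In both cases $e^{-c\Delta_1}=O(\mu)$ for every $c>0$.

\medskip
\emph{Step 1: normal form up to the order $K$.} For $0<|k|<\Delta_1$ we have $\eps^{-1}|k\cdot\alpha|\geq\Delta_1$. Remove these harmonics by one averaging step~\eqref{step} with respect to $\eps^{-1}\alpha\cdot I$. On a fixed smaller complex domain, the generating function is $O(\mu)$ and the remaining harmonics are $O(e^{-c\Delta_1})$. The Hamiltonian becomes $\eps^{-1}\alpha\cdot I+\bar f_\eps+O(\mu)$.

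Fix a ball $D''$ with $D\Subset D''\Subset D'$. As $\nabla\bar f$ is a local diffeomorphism, there is $\gamma>0$ such that $B(\nabla\bar f(I),2\gamma)\subset\nabla\bar f(D')$ for all $I\in D''$. By the definition of $K$,
\[
|k\cdot(\eps^{-1}\alpha+\nabla\bar f(I))|\geq2\gamma|k|,\quad I\in D'',\quad0<|k|<K.
\]
By Vitali's theorem, $\bar f_\eps\to\bar f$ locally uniformly on the complex domain. So $\eps^{-1}\alpha\cdot I+\bar f_\eps$ satisfies~\eqref{nonres} with $\Lambda=\R^n$ and $Q=K$, on a fixed complex neighbourhood of $D''$. We apply Proposition~\ref{nf2}. After a change of coordinates which is $O(\mu)$-close to the identity, the Hamiltonian on a fixed complex neighbourhood of $\T^n\times D''$ is
\[
h+g,\quad h=\eps^{-1}\alpha\cdot I+\bar f_\eps+O(\mu),\quad|g|\leq\nu:=e^{-c_0K}.
\]
Here $h$ depends only on $I$ and is admissible on $D''$, with $|T_2^mh-P_0|<3\varpi/4$. By Lemma~\ref{arith}, every fixed positive power of $\nu$ is $O(\mu)$. It is thus enough to bound by such a power the drift of the solutions of $h+g$ which start $O(\mu)$-close to $D$.

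\medskip
\emph{Step 2: the term $e^{cK}$.} This step is Nekhoroshev's theorem, in the form used in \cite{Bou16}. We include a short proof, based on the ideas of \cite{Nek77,Nie04}, to make clear that the size of $\nabla h$ plays no role. Put
\[
Q=\nu^{-b},\quad\xi_0=1/Q,\quad\xi_{j+1}=\xi_j^{m+n+2},
\]
with $b>0$ so small that $\xi_{n+1}\geq\nu^{1/4}$. Suppose that one of our solutions begins with an exit $E_0$ of size $\xi_0$ and of duration at most $e^{cQ}$, with $c$ as in Proposition~\ref{nf1}.

We construct nested exits $E_j$ of size $\xi_j$ from points $I_j$, and strictly decreasing subspaces $\Lambda_j$, starting from $\Lambda_0=\R^n$. Along $E_j$ they will satisfy
\begin{equation}\label{ind}
|\Pi_{\Lambda_j}^\perp(I-I_j)|\leq\sqrt\nu,\qquad|k\cdot\nabla h|\geq Q^2\xi_j\quad(k\in\Z^n\setminus\Lambda_j,\ |k|\leq Q).
\end{equation}
Assume this for some $j\leq n$. The first inequality forces $\Lambda_j\neq\{0\}$. Applying $(S)$ to the projection of $E_j$ on $I_j+\Lambda_j$, we find a point $I_{j+1}$ of $E_j$ where $|\Pi_{\Lambda_j}\nabla h|\geq c\xi_j^m$. Let $\Lambda_{j+1}$ be spanned by the integer vectors $k$ with
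\[
|k|\leq Q,\quad|k\cdot\nabla h(I_{j+1})|<2Q^2\xi_{j+1}.
\]
It is contained in $\Lambda_j$ by~\eqref{ind}, and differs from $\Lambda_j$ by~\eqref{dual}.

Since the Hessian is bounded, the second inequality of~\eqref{ind} at rank $j+1$ holds on $B(I_{j+1},2\xi_{j+1})$. Apply Proposition~\ref{nf1} on this ball, with $\gamma=Q^2\xi_{j+1}$ and $\varrho=\xi_{j+1}$. Along an exit $E_{j+1}\subset E_j$ of size $\xi_{j+1}$ from $I_{j+1}$, the vector $\Pi_{\Lambda_{j+1}}^\perp I$ then varies by at most $C\nu/(Q\xi_{j+1})+C\nu\leq\sqrt\nu$. This proves~\eqref{ind} at rank $j+1$.

The dimension cannot drop $n+1$ times, so we have a contradiction. The drift is therefore less than $\nu^b$ during the time $e^{cQ}$. As $Q=e^{bc_0K}$, the theorem follows when $\Delta_3\leq Q$.

\medskip
\emph{Step 3: reduction to two degrees of freedom.} From now on $\Delta_3>Q$, and it suffices to prove stability during a time $e^{c\Delta_3}$. Let $\Lambda$ be the span of $k_1,k_2$. An integer vector $k\notin\Lambda$ has $\|k\|_\eps\geq\Delta_3$. If moreover $|k|\leq c\Delta_3$, then $|k\cdot\nabla h|\geq\Delta_3/2$ on $D''$. Proposition~\ref{nf1} thus applies with a fixed $\varrho$. It moves the actions by $O(\nu)$ and gives the Hamiltonian
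\[
L+h_0+g_0+R_0,\quad L=\eps^{-1}\Pi_\Lambda^\perp\alpha\cdot I,\quad h_0=h-L,
\]
where $g_0$ has its harmonics in $\Lambda$, $|g_0|\leq C\nu$ and $|R_0|\leq\zeta:=e^{-c_1\Delta_3}\leq\nu$.

We have $|\Pi_\Lambda^\perp\nabla h_0|\leq C$, and $|\nabla h_0|\leq C\Delta_3^2$ by~\eqref{dual}. Also $\{h_0+g_0,L\}=0$. Hence, during the time $\zeta^{-1/4}$,
\begin{equation}\label{cons}
\Pi_\Lambda^\perp I\quad\text{and}\quad h_0+g_0\quad\text{vary by at most }\zeta^{1/2}.
\end{equation}

\medskip
\emph{Step 4: induction on the scale.} Let $N$ be a large integer depending only on $n$ and $m$, and let $\sigma_0\leq1$ be the width of analyticity in the angles after Step 3. We now set
\[
\xi_0=\nu^{1/(2N)},\quad\xi_{j+1}=\xi_j^{\lambda+2},\quad\sigma_j=4^{-j}\sigma_0.
\]
For small $\eps$, we have $\sigma_j\geq\sqrt{\xi_j}$ for all $j$. Suppose that one of our solutions begins with an exit $E$ of size $\xi_0$ and of duration at most $\zeta^{-1/4}$.

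Say that \emph{stage $j$ is reached} if there is a symplectic chart $V_{\sigma_j,4\xi_j}\{I_j\}$, preserving $\Pi_\Lambda^\perp I$, in which:
\begin{itemize}
\item $h_0+g_0$ becomes $h_j(I)+g_j$, where $|g_j|\leq\xi_j^N$ and $g_j$ has its harmonics in $\Lambda$, while $R_0$ becomes a function bounded by $\zeta$;
\item the derivatives of $h_j-h_0$ up to the order $m+1$ are bounded by $\sum_{i<j}\xi_i$;
\item some part of $E$ is an exit of size $\xi_j$ from $I_j$.
\end{itemize}
The second property makes $h_j$ admissible. Stage $0$ is reached.

Assume that stage $j$ is reached and that $\xi_j^N\geq\zeta^{1/2}$. Project the exit on $I_j+\Lambda$. By~\eqref{cons}, this moves it by at most $\xi_j^N$, and $h_j$ varies by $O(\xi_j^N)$ along the projection. Lemma~\ref{plane} then provides a point $I'$ of the exit such that $h_j$ satisfies~\eqref{nonres} on $V_{\sigma_j,\varrho}\{I'\}$, with
\[
\gamma=\xi_j^\lambda/2,\quad\varrho=\xi_j^{\lambda+1},\quad Q=1/\xi_j.
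\]
Here $\kappa\geq\xi_j^{2\lambda+2}$. For $N$ large, Proposition~\ref{nf2} applies to $h_j+g_j$ and moves points by at most $\xi_{j+1}/4$. The new perturbation satisfies
\[
|g_{j+1}|\leq\exp\left(-\xi_j^{-1/2}/2\right)\leq\xi_{j+1}^N.
\]
Within distance $\varrho/8$ of $I'$, Cauchy estimates bound the derivatives of $h_{j+1}-h_j$ up to the order $m+1$ by $C\xi_j^N\varrho^{-m-1}\leq\xi_j$. Let $I_{j+1}$ be the new action of the point of $E$ whose action was $I'$. From that point, $E$ contains an exit of size $2\xi_{j+1}$ in the old chart, hence one of size $\xi_{j+1}$ in the new chart. So stage $j+1$ is reached.

Since $\xi_0^N\geq\zeta^{1/2}$, we arrive at a first stage $j\geq1$ with $\xi_j^N<\zeta^{1/2}$, and then $\xi_j\geq\zeta^{(\lambda+2)/(2N)}$. At this stage the speed of the actions is at most $C\zeta^{1/2}/\sigma_j\leq\zeta^{1/2}/\xi_j$. If $N>4(\lambda+2)$, an exit of size $\xi_j$ therefore lasts at least
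\[
\xi_j^2\zeta^{-1/2}\geq\zeta^{(\lambda+2)/N-1/2}>\zeta^{-1/4},
\]
a contradiction. The drift is thus less than $\nu^{1/(2N)}$ during the time $e^{c_1\Delta_3/4}$, as required.
\end{proof}

\section{Unstable solutions along a simple resonance}

We now build the model used for Theorems~\ref{thm2} and~\ref{thm3}. It has three degrees of freedom, with angles $(q,\phi)\in\T\times\T^2$ and actions $(p,J)\in\R\times\R^2$. All its bounds are expressed through one number $X\geq2$.

Let $1/X\leq\nu\leq1$ and let $\mathcal O\subset\R^2$ be open. Assume that $h(p,J)$ is smooth and has a Morse chart in $p$: there are smooth functions $P$ and $h_0$ with
\begin{equation}\label{morse}
h(P(y,J),J)=h_0(J)+y^2,\quad|y|<2\sqrt\nu,\quad J\in\mathcal O.
\end{equation}
Assume also that $\partial_yP\geq1/X$, and that the derivatives of $P$ and $h_0$ of orders $1$ to $3$ are bounded by $X$. Put $\omega=\nabla h_0$, and let $\omega^\perp$ be its rotation by a right angle. A \emph{good arc} is a compact arc in a level set of $h_0$, of length at most $X$, whose $1/X$-neighbourhood lies in $\mathcal O$ and on which
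\begin{equation}\label{twist}
|\nabla^2h_0(\omega^\perp,\omega^\perp)|\geq1/X.
\end{equation}
For $y>0$, define
\[
\tau(y,J)=\frac{\partial_yP}{2y}=\frac1{\partial_ph},\qquad\Omega(y,J)=\tau\,\partial_Jh=\tau\omega-\partial_JP,
\]
where the derivatives of $h$ are taken at $(P(y,J),J)$. Let $S=S(q)=\sin\pi q$, and fix a smooth function $\chi$ on $\T$ with integral one and support in $(1/4,1/2)$. Set
\begin{equation}\label{g0}
\begin{gathered}
\Theta(q,J)=\int_q^{1/2}\Omega(\sqrt\nu S(q'),J)\,dq',\\
g_0(q,\phi,J)=\frac{\chi(q)}{2\pi S^4\,\tau(\sqrt\nu S,J)}\sum_{j=1}^2\cos2\pi(\phi_j+\Theta_j(q,J))
\end{gathered}
\end{equation}
for $1/4\leq q\leq1/2$, and $g_0=0$ elsewhere on $\T$. The phase $\Theta$ cancels the fast rotation of $\phi$ along the separatrix.

\begin{proposition}\label{drift}
There is an absolute constant $A$ with the following property. Let $g$ be smooth with $|g-g_0|_{C^1(\T^3\times\mathcal O)}\leq X^{-A}$, and let $0<\eta\leq X^{-A}$. For every good arc $\Gamma\subset\{h_0=E\}$, the Hamiltonian
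\[
h(p,J)-\nu S^2+\eta S^4g(q,\phi,J)
\]
has an orbit of energy $E$ and of duration at most $\eta^{-6}$, contained in the chart~\eqref{morse}, whose component $J$ stays within $\sqrt\eta$ of $\Gamma$ and joins the $\sqrt\eta$-neighbourhoods of the two ends of $\Gamma$.
\end{proposition}

\begin{proof}
We write $O^*(z)$ for a quantity bounded by $X^{A'}|z|$, where $A'$ is an absolute constant independent of $A$. Thus $|g|_{C^1}=O^*(1)$. On the part $y>0$ of the energy level we use $q$ as time. Then $dt/dq=\tau$ and
\begin{equation}\label{ode}
\begin{gathered}
y^2=E-h_0(J)+\nu S^2-\eta S^4g,\\
\frac{d\phi}{dq}=\Omega+\eta\tau S^4\partial_Jg,\qquad\frac{dJ}{dq}=-\eta\tau S^4\partial_\phi g.
\end{gathered}
\end{equation}

\emph{One passage.} Take data $(\phi^0,J^0)\in\R^2\times\mathcal O$ at $q=0$, with $J^0$ within $\eta$ of $\Gamma$ and $e:=E-h_0(J^0)\in(0,\eta^2]$. Put $y_0(q)=(e+\nu S^2)^{1/2}$.

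As long as $|q|\leq1/2$, $|y-y_0|\leq y_0/2$ and $|J-J^0|\leq1/(2X)$, we have $dJ/dq=O^*(\eta|S|^3)$. Since $2|q|\leq|S|\leq\pi|q|$, this gives
\[
J-J^0=O^*(\eta S^4),\quad y^2-y_0^2=O^*(\eta S^4),\quad y-y_0=O^*(\eta|S|^3).
\]
For $A$ large these bounds improve the assumed ones. So the solution exists for $|q|\leq1/2$, and it depends continuously on the data. We call it a \emph{passage}.

The $y$-derivatives of $\tau$ and $\Omega$ are $O^*(y_0^{-2})$, and their $J$-derivatives are $O^*(y_0^{-1})$. Hence, uniformly in $e$, the values of $\tau$ and $\Omega$ at $(y,J)$ and at $(y_0,J^0)$ differ by $O^*(\eta)$. Define
\[
b=\phi^0+\int_0^{1/2}\Omega(y_0,J^0)\,dq,\qquad\mathcal T(J^0)=\int_{-1/2}^{1/2}\tau(y_0,J^0)\,dq.
\]
We use $b$ as a parameter in place of $\phi^0$. The passage lasts $\mathcal T(J^0)+O^*(\eta)$, and
\begin{equation}\label{angles}
\phi(1/2)=b+O^*(\eta),\qquad\phi(-1/2)=b-\mathcal T(J^0)\omega(J^0)+O^*(1).
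\end{equation}
On the support of $\chi$ we have $y_0=\sqrt\nu S+O^*(\eta^2)$, and therefore $\phi(q)+\Theta(q,J(q))=b+O^*(\eta)$. Inserting~\eqref{g0} in~\eqref{ode}, we get
\begin{equation}\label{actions}
\begin{aligned}
J(1/2)&=J^0+\eta\sin2\pi b+O^*(\eta X^{-A}),\\
J(-1/2)&=J^0+O^*(\eta X^{-A}),
\end{aligned}
\end{equation}
where the sine acts on each component. Note finally that $\mathcal T=O^*(1/\eta)$ when $e=\eta^2$, while $\mathcal T\to\infty$ uniformly as $e\to0$.

\medskip
\emph{Gluing passages.} Choose points $J_0^*,\dots,J_M^*$ along $\Gamma$, from one end to the other, with consecutive distances at most $\eta^2$ and $M=O^*(\eta^{-2})$. Near $J_i^*$, let $\vartheta$ be the angle from $\omega(J_i^*)$ to $\omega(J)$.

By~\eqref{twist}, $|\omega|^{-1}=O^*(1)$. The Jacobian of $J\mapsto(e,\vartheta)$ is $\pm\nabla^2h_0(\omega^\perp,\omega^\perp)/|\omega|^2$. So the inverse function theorem gives a continuous inverse $J_i^0(e,\vartheta)=J_i^*+O^*(\eta^2)$ for $|e|,|\vartheta|\leq\eta^2$. Choose $L_i\in\Z^2$ within distance one of $\eta^{-3}\omega(J_i^*)/|\omega(J_i^*)|$.

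Let $(\phi_i(q),J_i(q))$ be the passage with parameters $b_i$ and $J_i^0(e_i,\vartheta_i)$. We fix $(e_0,\vartheta_0)=(\eta^2,0)$ and $b_M=0$. The unknowns are
\[
b_{i-1}\in[-1/4,1/4]^2,\quad e_i\in[e_*,\eta^2],\quad\vartheta_i\in[-\eta^2,\eta^2],\quad1\leq i\leq M,
\]
where $e_*>0$ is so small that $\mathcal T|\omega|>2\eta^{-3}$ when $e=e_*$. Since $y$ is determined by~\eqref{ode}, the passages form a single orbit as soon as the vectors
\[
F_i=J_{i-1}(1/2)-J_i(-1/2),\qquad G_i=\phi_{i-1}(1/2)-\phi_i(-1/2)-L_i
\]
vanish for $1\leq i\leq M$.

By~\eqref{actions}, $|F_i-\eta\sin2\pi b_{i-1}|\leq\eta/2$ when $A$ is large. So each component of $F_i$ has opposite signs on the two faces where the corresponding component of $b_{i-1}$ equals $\pm1/4$. By~\eqref{angles}, the components of $G_i$ in the frame $(\omega,\omega^\perp)/|\omega|$ at $J_i^0$ are
\[
\mathcal T(J_i^0)|\omega(J_i^0)|-\eta^{-3}\cos\vartheta_i+O^*(1),\qquad\eta^{-3}\sin\vartheta_i+O^*(1).
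\]
The first is positive for $e_i=e_*$ and negative for $e_i=\eta^2$. The second has the sign of $\vartheta_i$ for $\vartheta_i=\pm\eta^2$.

The Poincar\'e--Miranda theorem now gives a common zero of these $4M$ continuous functions. At this zero, $\mathcal T(J_i^0)=O^*(\eta^{-3})$ for all $i$. The total duration is $O^*(\eta^{-5})\leq\eta^{-6}$, and the $i$-th passage stays within $O^*(\eta)\leq\sqrt\eta$ of $J_i^*$.
\end{proof}

We will use the proposition in $n$ degrees of freedom as follows. Let $k,l_1,l_2$ be independent integer vectors spanning a subspace $\Lambda$, and put
\begin{equation}\label{coord}
q=k\cdot\theta,\quad\phi_j=l_j\cdot\theta,\quad I=I_0+pk+J_1l_1+J_2l_2.
\end{equation}
If a Hamiltonian depends on $\theta$ only through $(q,\phi)$, then $\T^n\times(I_0+\Lambda)$ is invariant. On it, $(q,\phi,p,J)$ obey the canonical equations of the restricted Hamiltonian. Every solution of these equations lifts, because $\theta\mapsto(q,\phi)$ is onto. When $\partial_p^2h<0$, we apply the proposition to $-h$ and reverse time; this only changes the sign of the perturbation.

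\section{Proof of Theorem~\ref{thm2}}

Two preparations are needed. We first show that a small change of the perturbation removes its dependence on the angles. We then find a point of the given resonance near which Proposition~\ref{drift} applies. Part (b) of the first lemma is for Theorem~\ref{thm3}.

\begin{lemma}\label{conj}
Let $F$ and $W$ be polynomials and $b=\bar F$. Let $|W|$ be the supremum of $W$ on $V_{2s,2r}B$. The following holds for $\eps$ and $\mu$ small in terms of $F$.
\begin{enumerate}
\item[(a)] There are a symplectic map $\Phi=\mathrm{Id}+O_F(\eps)$ and $f'\in\A$ such that $\|f'-F\|\leq C_F\eps+|W|$ and
\[
\alpha\cdot I+\eps f'=(\alpha\cdot I+\eps(b+W))\circ\Phi.
\]
\item[(b)] Let $\ell=\alpha\cdot(I-I_0)$ with $I_0\in B$. There are a symplectic map $\Phi=\mathrm{Id}+O_F(\mu)$, a function $U=1+O_F(\mu)$ and $f'\in\A$ such that $\|f'-F\|\leq C_F\mu+2|W|$ and, simultaneously for all $\eps$,
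\[
U\,(\ell+\eps f'-\eps/\mu)=(\ell+\eps(b+W)-\eps/\mu)\circ\Phi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $\alpha$ is non-resonant, there is a polynomial $\chi_F$ with $\{\alpha\cdot I,\chi_F\}=F-b$. For (a), let $\Phi^t$ be its flow, and take
\[
\Phi=\Phi^\eps,\quad f'=\eps^{-1}\int_0^\eps(F-b)\circ\Phi^t\,dt+(b+W)\circ\Phi.
\]
For (b), let $\Phi^t$ be the flow of $\ell\chi_F$ and $\Phi=\Phi^\mu$. From $\{\ell,\ell\chi_F\}=\ell(F-b)$ we get
\[
\ell\circ\Phi=U\ell,\quad U=\exp\int_0^\mu(F-b)\circ\Phi^t\,dt=1+\mu(F-b)+O_F(\mu^2).
\]
Define $f'$ by $1-\mu f'=U^{-1}\left(1-\mu(b+W)\circ\Phi\right)$. The estimate and the identity follow by substitution.
\end{proof}

Taking $W=0$ in (a), and letting $F$ tend to $f$ slowly enough as $\eps\to0$, we obtain the integrable families mentioned before Theorem~\ref{thm3}.

Now let $f$, $D$ and $D'$ be as in Theorem~\ref{thm2}. A \emph{configuration} consists of a three-dimensional subspace $\Lambda$, a unit vector $u\in\Lambda$, a vector $\beta\in\Lambda$ and numbers $a\geq0$ and $t$, subject to
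\[
a^2+|\beta|^2=1,\quad u\cdot\beta=at,\quad t+u\cdot\nabla\bar f\text{ vanishes somewhere in }\bar D.
\]
Configurations form a compact set. They describe the resonance $u$ of a Hamiltonian $\beta\cdot I+ab(I)$, and the case $a=0$ allows for an infinitely large linear part. Given a function $b$, put $w=\beta+a\Pi_\Lambda\nabla b$. We say that $I_0$ is \emph{$c$-regular for $b$} if $B(I_0,c)\subset D'$ and, at $I_0$,
\[
t+u\cdot\nabla b=0,\quad|\nabla^2b(u,u)|>c,\quad|w|>c,\quad\left|\det\left(\nabla^2b|_{\Lambda\cap w^\perp}\right)\right|>c.
\]

\begin{lemma}\label{regular}
There are $c>0$ and a neighbourhood $\mathcal U$ of $f$ in $\A$ such that, for all $F\in\mathcal U$, every configuration has a $c$-regular point for $\bar F$.
\end{lemma}

\begin{proof}
A regular point persists under small changes of $b$ and of the configuration, since the equation can be restored by moving along $u$. By compactness, it is enough to treat one configuration, with $b=\bar f$ and some $c>0$. We use the following consequence of $(S)$: for any subspace $L$, the map $\Pi_L\nabla b$ is non-constant on every curve in $D'$ that lies in a translate of $L$.

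Since $\nabla^2b$ is invertible, $\Sigma=\{t+u\cdot\nabla b=0\}\cap D'$ is a non-empty smooth hypersurface. If $\nabla^2b(u,u)$ vanished on all of $\Sigma$, then $u$ would be tangent to $\Sigma$. So $\Sigma$ would contain a segment parallel to $u$, on which $u\cdot\nabla b$ is constant. This is impossible, and we restrict $\Sigma$ to the open part where $\nabla^2b(u,u)\neq0$.

If $a=0$, then $w=\beta\neq0$. If $a>0$, take a plane $L$ with $u\in L\subset\Lambda$. A translate of $L$ cuts $\Sigma$ along a curve, on which $\Pi_Lw$ is non-constant. In both cases we may restrict $\Sigma$ further so that $w\neq0$.

On $\Sigma$ we have $u\cdot w=0$. So, in a translate of $\Lambda$, the set $\Sigma$ meets a level set of $\beta\cdot I+ab$ transversally along a curve. A tangent vector $v$ to this curve satisfies $v\cdot w=0$ and $\nabla^2b(u,v)=0$. Thus $u,v$ is a basis of $L:=\Lambda\cap w^\perp$ in which $\nabla^2b$ is diagonal.

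Suppose that $\nabla^2b(v,v)=0$ along the whole curve. Then the derivative of $\Pi_\Lambda\nabla b$ along the curve is parallel to $w$, and so is the derivative of $w$. Hence $L$ is constant, the curve lies in a translate of $L$, and $\Pi_L\nabla b$ is constant on it. This is again impossible, so the curve contains a regular point.
\end{proof}

Theorem~\ref{thm2} follows from the next statement, by letting $F$ tend to $f$ slowly enough as $\eps\to0$.

\begin{proposition}\label{uniform}
In the setting of Theorem~\ref{thm2}, there are a neighbourhood $\mathcal U$ of $f$ and $\rho,C>0$ with the following property. Every polynomial $F\in\mathcal U$ is the limit in $\A$ of a family $f_\eps$ which satisfies~\eqref{upper} for all $\eps$ small in terms of $F$. Here $K$ is still defined by $\bar f$.
\end{proposition}

\begin{proof}
Take a bounded neighbourhood $\mathcal U$ as in Lemma~\ref{regular}. The constants below do not depend on $F\in\mathcal U$. Put $b=\bar F$ and $h=\eps^{-1}\alpha\cdot I+b$.

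Let $k$ be resonant in $D$ with $|k|=K$. Choose $l_1,l_2$ among $k_1,k_2,k_3$ so that $k,l_1,l_2$ are independent, and let $\Lambda$ be their span. By Lemma~\ref{arith}, these three vectors have $\|\cdot\|_\eps$-norm at most $C\Delta_3$. Consider the configuration with $u=k/|k|$, $t=\eps^{-1}u\cdot\alpha$, and $(a,\beta)$ proportional to $(1,\eps^{-1}\Pi_\Lambda\alpha)$. Let $I_0$ be a $c$-regular point for $b$. As $w=a\Pi_\Lambda\nabla h$, we have $|\Pi_\Lambda\nabla h(I_0)|>c$. We may assume that $\nabla^2b(u,u)>0$ at $I_0$.

\medskip
\emph{The chart and the arc.} Write the points of $I_0+\Lambda$ as $I_0+xu+z$, with $z\in\Lambda\cap u^\perp$. Up to an additive constant, $h-\eps^{-1}\alpha\cdot z$ equals $tx+b$, whose derivatives of each order are uniformly bounded. The Morse lemma with parameters gives a function $x(y,z)$, for $|y|,|z|<2c_2$, along which $h=h_0(z)+y^2$. Here $c_2<1/4$ is a small fixed constant. We have $\partial_yx\geq c$, and the derivatives of each positive order of $x$ and of $h_0-\eps^{-1}\alpha\cdot z$ are uniformly bounded.

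At $z=0$ we have $\nabla h_0=\Pi_\Lambda\nabla h(I_0)$. For a unit vector $v\in\Lambda\cap u^\perp$ orthogonal to it,
\begin{equation}\label{schur}
\nabla^2h_0(v,v)=\frac{\det(\nabla^2h|_{\mathrm{span}(u,v)})}{\nabla^2h(u,u)}.
\end{equation}
So, if $c_2$ is small enough, then $|\nabla h_0|\geq c$ and $|\nabla^2h_0(v,v)|\geq c$ for all $|z|<2c_2$ and all unit $v\perp\nabla h_0(z)$. The direction of $\nabla h_0$ is almost constant there. Hence the level curve through $0$ contains an arc $\Gamma\subset\{|z|\leq c_2/2\}$, of length at most one, whose ends are at distance at least $2\rho$ for a fixed $\rho>0$.

Put $\nu=e^{-C_1K}$, with $C_1$ so large that $|\nu\sin^2(\pi k\cdot\theta)|\leq e^{-K}$ on $V_{2s,2r}B$. Put also $Y=\Delta_3\nu^{-1/2}$. Pass to the coordinates~\eqref{coord}, in which $z$ is an invertible linear function of $J$. By the bound on dual bases, the map $(p,J)\mapsto(x,z)$, its inverse, and $\eps^{-1}\Pi_\Lambda\alpha$ are all $O(\Delta_3^3)$. The assumptions of Proposition~\ref{drift} therefore hold with $\mathcal O=\{|z|<c_2\}$ and $X=Y^C$, and $\Gamma$ is a good arc.

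\medskip
\emph{Approximation of $g_0$.} Write $g_0=\mathrm{Re}\sum_ja_j(q,z)e^{2\pi i\phi_j}$. In the present coordinates,
\[
\tau=\frac{\partial_yx}{2|k|y},\qquad\Omega_j=\tau\,l_j\cdot\nabla h.
\]
Put $y=\sqrt\nu S(q)$ with $1/4\leq q\leq1/2$. As functions of $(q,z)$, we then have $1/\tau=O(1)$ and $\Theta_j=O(Y)$ in every $C^d$ norm. Hence $|a_j|_{C^d}\leq C_dY^d$.

Multiply $a_j$ by a fixed cut-off function of $z$, equal to one on $\mathcal O$. Substitute cosines for two orthonormal coordinates of $z$, and apply Jackson's theorem on $\T^3$. This gives polynomials in $(q,z)$ of degree at most $N$, bounded on $\T\times[-1,1]^2$, which approximate $a_j$ in $C^1(\T\times\mathcal O)$ within $C_dY^dN^{1-d}$. Take $N=\lceil Y^{1+\delta/2}\rceil$. By choosing $d$ large, we make the error smaller than any prescribed negative power of $Y$. The corresponding polynomial $g$ thus satisfies the hypothesis of Proposition~\ref{drift} in the variables $(q,\phi,J)$.

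Extend $z$ to all $I$ as the orthogonal projection of $I-I_0$ on $\Lambda\cap u^\perp$. On bounded complex sets, Chebyshev polynomials of degree at most $N$ are bounded by $C^N$. Hence, on $V_{2s,2r}B$,
\[
|S^4g|\leq e^{C(KN+\Delta_3)}\leq e^{C_2KN}.
\]
Put $\eta=e^{-2C_2KN}$, which is less than $X^{-A}$ for small $\eps$, and $W=-\nu S^2+\eta S^4g$. Then $|W|\to0$ as $\eps\to0$.

\medskip
\emph{Conclusion.} Proposition~\ref{drift} gives an orbit of $h+W$ which stays at a fixed distance from $\partial D'$ and drifts by at least $2\rho-o(1)$. Its duration is at most $\eta^{-6}$, and
\[
\log\eta^{-6}=12C_2KN\leq e^{C_3K}\Delta_3^{1+\delta/2}\leq e^{CK}+\Delta_3^{1+\delta}.
\]
For the last inequality, distinguish whether or not $e^{C_3K}\leq\Delta_3^{\delta/2}$. We multiply the Hamiltonian by $\eps$ and take $f_\eps=f'$ from Lemma~\ref{conj}(a). The conjugacy moves the actions by $O_F(\eps)$, so~\eqref{upper} holds.
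\end{proof}

\section{Proofs of Theorem~\ref{thm3} and Corollary~\ref{cor}}

For part (i) of Theorem~\ref{thm3} we need a single perturbation which works for a whole range of $\eps$. We will view the energy levels singled out in Lemma~\ref{conj}(b) as the levels of one auxiliary Hamiltonian.

\begin{proposition}\label{range}
Let $f\in\A$ satisfy $(G)$ and let $D'$ be a small ball. There are a neighbourhood $\mathcal U$ of $f$ and $\rho>0$ with the following property. For every non-empty open set $\mathcal V\subset\mathcal U$ there is $\eps_0>0$ such that, for every $\eps_1\in(0,\eps_0]$, some $f'\in\mathcal V$ satisfies
\[
T(f',\eps,D',\rho)<\infty\quad\text{for all }\eps\in[\eps_1,\eps_0].
\]
\end{proposition}

\begin{proof}
Choose a three-dimensional subspace $\Lambda$ containing $\alpha$, and a unit vector $u\in\Lambda$ orthogonal to both $\alpha$ and $\nabla\bar f(I_*)$. With $t=a=0$ and $\beta=\alpha/|\alpha|$, this is a configuration. Let $I_0\in D'$ be a regular point for $\bar f$, and put $\ell=\alpha\cdot(I-I_0)$. Let $v\in\Lambda$ be a unit vector orthogonal to $\alpha$ and $u$.

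For $b$ close to $\bar f$, $\mu$ small and $0<\eps\leq\mu^2$, consider in $I_0+\Lambda$ the equations
\begin{equation}\label{arcs}
\ell+\eps b=\eps/\mu,\qquad u\cdot\nabla b=0.
\end{equation}
They are a small perturbation of $\ell=0$, $u\cdot\nabla\bar f=0$. By the implicit function theorem they define an arc $\Gamma_\eps$, parametrized by $v\cdot(I-I_0)\in[-\rho,\rho]$, inside a fixed ball $B_0\Subset D'$ centred at $I_0$. The number $\rho$ and the allowed neighbourhood of $\bar f$ depend only on $f$ and $D'$. This determines $\mathcal U$.

We take $B_0$ so small that, on its closure, $\nabla^2b(u,u)\neq0$ and $\nabla^2b$ is non-degenerate on all planes close to $\Lambda\cap\alpha^\perp$. The surface defined by the first equation of~\eqref{arcs} then has a non-degenerate second fundamental form along $\Gamma_\eps$. Also $\ell\geq2\eps$ on $\Gamma_\eps$.

Take a polynomial $F\in\mathcal V$ and $b=\bar F$. Fix $\mu$ so small that Lemma~\ref{conj}(b) gives $f'\in\mathcal V$ for all sufficiently small $W$. We also require that the map $\Phi$ of that lemma move points by much less than $\rho$ and $\mathrm{dist}(B_0,\partial D')$. Put $\eps_0=\mu^2$ and let $\eps_1$ be given. On the convex set $\mathcal C=B_0\cap\{\ell>\eps_1\}$, define
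\[
h=\frac{b-1/\mu}{\ell}.
\]
Because $u\cdot\alpha=0$, the equations~\eqref{arcs} read $h=-1/\eps$ and $u\cdot\nabla h=0$. Moreover $\nabla^2h(u,u)$ does not vanish on $\bar{\mathcal C}$.

The arcs $\Gamma_\eps$ with $\eps\in[\eps_1,\eps_0]$ form a compact family and are defined by independent equations. So they persist, with all the non-degeneracy properties above, when we replace $(\Lambda,u)$ by a sufficiently close pair. We may therefore assume that $\Lambda$ is spanned by integer vectors $k,l_1,l_2$, that $u=k/|k|$, and that the arcs are given by $h=-1/\eps$ and $u\cdot\nabla h=0$.

Use the coordinates~\eqref{coord}. Since $\partial_p^2h$ has constant sign on the convex set $\mathcal C\cap(I_0+\Lambda)$, the set $\{\partial_ph=0\}$ there is a graph over an open part of the $J$-plane. For all small $\nu$, the Morse lemma gives a chart~\eqref{morse} for $\pm h$ over a neighbourhood of all the projected arcs. By~\eqref{schur} and the non-degeneracy of the second fundamental form, $\nabla^2h_0(\omega^\perp,\omega^\perp)$ does not vanish on these arcs. So they are all good for one sufficiently large $X$.

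Approximate $g_0$ in $C^1$ by a polynomial $g$, extend $J$ to an affine function of $I$, and take $\eta$ small. Proposition~\ref{drift} gives an arbitrarily small polynomial $W'$ with the following property: for every $\eps\in[\eps_1,\eps_0]$, the level $h+W'=-1/\eps$ carries an orbit in $\T^n\times\mathcal C$ which drifts by more than $3\rho/2$. With $W=\ell W'$, we have
\[
\eps\ell\,(h+W'+1/\eps)=\ell+\eps(b+W)-\eps/\mu.
\]
Multiplying a Hamiltonian by a positive function only reparametrizes the orbits on its zero level. By this identity and Lemma~\ref{conj}(b), the map $\Phi^{-1}$ sends our orbits to reparametrized orbits of $\alpha\cdot I+\eps f'$. These lie in $\T^n\times D'$ and drift by more than $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since $T$ decreases when $D$ grows, it is enough to prove (i) and (ii) for each ball $D$ of a countable basis. The set of $f$ satisfying $(G)$ at some point of $D$ is open and dense. As $\A$ is separable, this set is covered by countably many open sets $\mathcal U$ on which Propositions~\ref{uniform} (with $\delta=1$) and~\ref{range} hold, for some $D'\subset D$ and some $\rho$. We show that (i) and (ii) are residual in each $\mathcal U$.

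Fix $j\geq1$. Consider the set of $f\in\mathcal U$ for which $T<\infty$ on some interval $[\varphi(\eps),\eps]$ with $\eps<1/j$. It is open, by upper semicontinuity of $T$ and compactness of the interval. It is dense by Proposition~\ref{range}. The intersection over $j$ gives (i).

Next, consider the set of $f\in\mathcal U$ for which the inequality in (ii) holds strictly for some $\eps<1/j$. It is open. By Lemma~\ref{arith}, there are arbitrarily small $\eps$ with $K\leq C\Delta_2=C\Delta_1$. So Proposition~\ref{uniform} shows that this set is dense, if the constant in (ii) is large enough in terms of $\mathcal U$. This gives (ii).

Finally, let $j>1/r$. Consider the set of $f\in\A$ such that, for some $\eps<1/j$, all solutions starting in $\T^n\times\bar B$ satisfy $|I(t)-I(0)|<1/j$ for $|t|\leq1/\varphi(\eps)$. It is open by compactness, and dense by Lemma~\ref{conj}(a) with $W=0$. The intersection over $j$ gives (iii) for all $D$ and $\rho$.
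\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If $\Delta_1\geq C|\log\eps|$ with $C$ large, then $e^{cK}\geq\eps^{-1}$. Otherwise, Lemma~\ref{arith} gives $\Delta_3^2\geq\Delta_2\Delta_3\geq c(\eps|\log\eps|)^{-1}$.

For the other parts, consider respectively the conditions
\begin{enumerate}
\item[(b$'$)] $K(\eps,D)<\log|\log\eps|$ and $\Delta_3<\eps^{-1/2}|\log\eps|$;
\item[(c$'$)] $\Delta_3<\log\log\log\psi(\eps)$;
\item[(d$'$)] $\Delta_1<\psi(\eps)$, and $|l\cdot\alpha|>\eps|l|\sup_B|\nabla\bar f|$ for all integer $l$ with $0<|l|<\eps^{-1/n}$.
\end{enumerate}
Each implies the corresponding assertion for small $\eps$; for (c), recall that $K\leq C\Delta_3$. For fixed $\eps$, each is an open condition on $\alpha$. By Baire's theorem, it remains to satisfy them near a dense set of vectors $\alpha_0$, with $\eps$ arbitrarily small. For (c$'$), take $\alpha=\alpha_0$ rational; then $\Delta_3\leq\Delta_{n-1}$ is bounded.

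For (b$'$) and (d$'$), take $\alpha_0$ orthogonal to an integer vector $k\neq0$ and badly approximable in $k^\perp$. This means that $|l\cdot\alpha_0|\geq c|l|^{2-n}$ for all $l\in\Z^n\setminus\R k$. Such vectors are dense. If $\alpha=\alpha_0+O(\eps)$, then $\Delta_1\leq\|k\|_\eps\leq C$, and $\|l\|_\eps\geq c\eps^{-1/(n-1)}$ for all integer $l\notin\R k$.

For $n=3$, Minkowski's theorem then gives $\Delta_3\leq C\eps^{-1/2}$. The choice $\alpha=\alpha_0-\eps\nabla\bar f(I_*)$ makes $k$ resonant in $D$, which gives (b$'$). For any $n$, the choice $\alpha=\alpha_0+M\eps k$ with $M>\sup_B|\nabla\bar f|$ gives (d$'$).
\end{proof}

\end{document}
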